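\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\avg}{\mathrm{avg}}

\begin{document}

\title{Second-Order Coding Rates for\\ Mixed and Compound Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider coding over a discrete memoryless channel (DMC) that stays fixed during transmission and is unknown to both terminals. For mixed channels, in which the DMC is drawn from an arbitrary distribution, we determine the optimal second-order coding rate; in particular, the best known achievability bound is not tight. For compound channels, in which the DMC ranges over an arbitrary family, we determine the optimal second-order coding rate under maximal error and the dispersion under average error, without regularity assumptions. We further determine the average-error second-order rate at every error probability when the family is finite or satisfies a uniqueness condition. The codes mix several slightly perturbed type classes, an idea used by Mahmood and Wagner for cost constraints. We then show that, for regular families, such mixing is useless below an explicit threshold on the error probability and gives a strict improvement above it.
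\end{abstract}

\begin{IEEEkeywords}
Channel coding, compound channels, mixed channels, second-order coding rate, dispersion.
\end{IEEEkeywords}

\section{Introduction}

A code is usually designed before the channel on which it will operate is known exactly. For discrete memoryless channels (DMCs), two classical models describe this uncertainty. In a \emph{compound} channel, the DMC $W$ is an arbitrary member of a family $\cW$, and the code must be reliable for every member. In a \emph{mixed} channel, $W$ is drawn once from a distribution $w$, and the error probability is averaged over the draw. In both models, $W$ is fixed for all $n$ channel uses and neither terminal is told what it is.

The first-order limits of both models are well understood. The compound capacity is
\begin{align}
C=\max_P\inf_{W\in\cW}I(P,W) \label{eq:introC}
\end{align}
\cite{bbt,wolfowitz}, and the strong converse holds under the maximal error criterion. Under the average error criterion it can fail \cite{ahl67,aw69}, because different parts of the codebook can be devoted to different members of the family. The capacity of mixed channels goes back to \cite{ahl68}, and their $\epsilon$-capacity for general $w$ is given in \cite{yhn}. First-order results for mixed multiple-access channels were obtained recently in \cite{hy1,hy2}.

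Much less is known about the second-order coding rate (SOCR), which is the coefficient of $\sqrt n$ in the logarithm of the optimal code size \cite{strassen,hayashi,ppv}. For mixed channels, it is known for a mixture of two binary symmetric channels \cite{ge}, and also when both terminals know the state \cite{tt}. The most general result is due to Yagi, Han and Nomura \cite{yhn}. They showed that the SOCR at first-order rate $R$ and error probability $\epsilon$ is at least
\begin{align}
\sup_P\,\sup\left\{r: w\big(I(P,W)<R\big)+\int_{\{I(P,W)=R\}}\Phi\left(\frac{r}{\sqrt{V(P,W)}}\right)dw\le\epsilon\right\}, \label{eq:yhn}
\end{align}
where $V(P,W)$ is the conditional information variance and $\Phi$ is the standard Gaussian CDF. They proved a matching converse only for the subclass of well-ordered mixtures, leaving the general case open.

For compound channels, Polyanskiy \cite{compound} found the SOCR under maximal error. His theorem concerns $\epsilon<1/2$ and finite families for which the maximizer in (\ref{eq:introC}) is unique, has full support and has positive variances. He observed that the codeword type should be displaced from the maximizer by $O(n^{-1/2})$, so as to trade mutual information between channels. To our knowledge, no exact second-order result is available for general compound DMCs under average error. The obstacle is the one behind the failure of the strong converse: a code cannot be reduced to a subcode of a single type without raising its average error on some channel.

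Mahmood and Wagner \cite{mw} met a similar obstacle for a single known DMC, when the mean and the variance of the codeword cost are constrained. Their idea was to keep the whole distribution of the codeword type. A type whose cost is displaced by $O(n^{-1/2})$ shifts the argument of $\Phi$, so that a code has error probability
\begin{align}
\mathbb{E}[\Phi(\Pi)] \label{eq:mw}
\end{align}
for a random shift $\Pi$. The best code is found by optimizing the law of $\Pi$, and it is a mixture of a few constant-composition codes. Since $\Phi$ is not convex, a random shift can beat every deterministic one.

In this paper, we apply this idea to unknown channels. The shift now has one coordinate for each channel, and the cost constraint is replaced by a balance condition: a type that favors one of the worst channels must harm another. In the simplest case there are $k$ worst channels, with information variances $V_s$ and least favorable prior $\eta$. The limiting average error probability at rate $C+r/\sqrt n$ is then
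\begin{align}
\inf_{\Pi}\ \max_{1\le s\le k}\mathbb{E}[\Phi(\Pi_s)]\qquad\text{subject to}\qquad \sum_{s=1}^k\eta_s\sqrt{V_s}\,\Pi_s\ge r\quad\text{a.s.} \label{eq:introK}
\end{align}
A deterministic $\Pi$ recovers the maximal-error result of \cite{compound}. We show that a random $\Pi$ does strictly better when $\epsilon$ exceeds $\min_s\eta_s\sqrt{V_s}/\sum_s\eta_s\sqrt{V_s}$, and does no better when $\epsilon$ is below this value (Theorem \ref{thm:threshold}). The threshold can be arbitrarily small.

We first determine the SOCR of every mixed channel with finite alphabets, and show that (\ref{eq:yhn}) is not tight (Theorem \ref{thm:mixed}). We then determine the maximal-error SOCR of every compound DMC (Theorem \ref{thm:max}). Under average error, we determine the SOCR of every finite family (Theorem \ref{thm:finite}) and of every family that satisfies a uniqueness condition (Theorem \ref{thm:unique}). For the remaining infinite families we do not obtain the average-error SOCR at each $\epsilon$, but we do obtain the dispersion (Theorem \ref{thm:disp}). All results allow a per-codeword cost constraint. We note that mixtures of types appear at first order in \cite{aw69}, and that $O(n^{-1/2})$ deviations of types are used for coding with side information in \cite{lili}.

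\section{Preliminaries}

Let $\cA$ and $\cB$ be finite alphabets. We write $\cP(\cA)$ for the distributions on $\cA$ and $\cP(\cB|\cA)$ for the compact set of DMCs from $\cA$ to $\cB$. Logarithms are natural. Fix a cost function $c:\cA\to[0,\infty)$ and $\Gamma>\min_a c(a)$, and let
\begin{align*}
\cP_\Gamma:=\Big\{P\in\cP(\cA):\sum_aP(a)c(a)\le\Gamma\Big\}.
\end{align*}
The unconstrained case is obtained by taking $\Gamma$ large. With $PW$ denoting the output distribution, define
\begin{align*}
D_a(P,W)&:=D\big(W(\cdot|a)\,\|\,PW\big),\\
I(P,W)&:=\sum_aP(a)D_a(P,W),\\
V(P,W)&:=\sum_{a:P(a)>0}P(a)\,\mathrm{Var}_{Y\sim W(\cdot|a)}\left(\log\frac{W(Y|a)}{PW(Y)}\right),
\end{align*}
with the convention $0\cdot\infty=0$. The cone of feasible directions at $P\in\cP_\Gamma$ is $\cT_P:=\{\alpha(P'-P):\alpha\ge0,\ P'\in\cP_\Gamma\}$. For $v\in\cT_P$, let
\begin{align*}
\nabla_vI(P,W):=\sum_av(a)D_a(P,W)\in(-\infty,\infty].
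\end{align*}
The sum is well defined, since $D_a(P,W)=\infty$ implies $P(a)=0$ and hence $v(a)\ge0$.

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item $I$ and $V$ are jointly continuous, hence bounded and uniformly continuous.
\item $I(P',W)\le\sum_aP'(a)D_a(P,W)=I(P,W)+\nabla_{P'-P}I(P,W)$.
\item As $\tau\downarrow0$, the quotient $[I(P+\tau v,W)-I(P,W)]/\tau$ increases to $\nabla_vI(P,W)$.
\end{enumerate}
\end{proposition}
\textit{Proof:} These facts are standard. Appendix \ref{app:basic} includes a proof that covers the boundary cases.

Let $Z$ be a standard Gaussian random variable, with PDF $\phi$ and CDF $\Phi$. To allow zero variances, we write
\begin{align*}
\Psi(x,V):=\mathbb{P}(\sqrt V Z\le x),\qquad x\in[-\infty,\infty],\ V\ge0.
\end{align*}
For every real $z$,
\begin{align}
x<z\sqrt V\ \Longrightarrow\ \Psi(x,V)\le\Phi(z)\ \Longrightarrow\ x\le z\sqrt V. \label{eq:quantile}
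\end{align}
The normal approximation to the error probability of type $P$ on channel $W$ at rate $R+r/\sqrt n$ is denoted by
\begin{align*}
F_{n,R}(r;P,W):=\Psi\big(r+\sqrt n\,(R-I(P,W)),\ V(P,W)\big).
\end{align*}

\begin{definition}
An $(n,M)$ code consists of $M$ codewords in $\cA^n$, each with type in $\cP_\Gamma$, and a decoder $\cB^n\to\{1,\ldots,M\}$. We write $e(m,W)$ for the error probability of message $m$ on the DMC $W$, and $\bar e(W):=\frac1M\sum_me(m,W)$.
\end{definition}

\begin{definition}
For a Borel probability measure $w$ on $\cP(\cB|\cA)$ and a nonempty family $\cW\subset\cP(\cB|\cA)$, let
\begin{align*}
P_{\mathrm{e},w}(n,R):=\inf\int\bar e(W)\,dw(W),\qquad P_{\mathrm{e},\avg}(n,R):=\inf\ \sup_{W\in\cW}\bar e(W),
\end{align*}
where the infima are over $(n,M)$ codes with $M\ge e^{nR}$. Let $M^*_{\max}(n,\epsilon)$ be the largest size of a code of length $n$ with $e(m,W)\le\epsilon$ for all $m$ and all $W\in\cW$.
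\end{definition}

Following \cite{hayashi,yhn}, the SOCR associated with $P_{\mathrm e}\in\{P_{\mathrm e,w},P_{\mathrm e,\avg}\}$ at first-order rate $R$ is
\begin{align*}
r(\epsilon|R):=\sup\Big\{r:\limsup_{n\to\infty}P_{\mathrm e}\Big(n,R+\frac{r}{\sqrt n}\Big)\le\epsilon\Big\},\qquad\epsilon\in(0,1).
\end{align*}
We denote it by $r_w(\epsilon|R)$ and $r_\avg(\epsilon|R)$, respectively. Our results are stated in the following stronger form.

\begin{definition}\label{def:profile}
A nondecreasing function $\cK:\mathbb{R}\to[0,1]$ is a \emph{profile} of $P_{\mathrm e}$ at $R$ if, for all $r'<r$,
\begin{align*}
\liminf_{n\to\infty}P_{\mathrm e}\Big(n,R+\frac{r}{\sqrt n}\Big)\ge\cK(r')\qquad\text{and}\qquad\limsup_{n\to\infty}P_{\mathrm e}\Big(n,R+\frac{r'}{\sqrt n}\Big)\le\cK(r).
\end{align*}
\end{definition}

If $\cK$ is a profile, then $P_{\mathrm e}(n,R+r/\sqrt n)\to\cK(r)$ at every continuity point of $\cK$, and
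\begin{align}
r(\epsilon|R)=\sup\{r:\cK(r)\le\epsilon\}. \label{eq:socr}
\end{align}
Suppose that (\ref{eq:socr}) is finite and equals $\sup\{r:\cK(r)<\epsilon\}$; the equality fails for at most countably many $\epsilon$. Then the largest code with error probability at most $\epsilon$ has log-size $nR+\sqrt n\,r(\epsilon|R)+o(\sqrt n)$.

Error probabilities are continuous in $W$, so we take $\cW$ to be closed without loss of generality. Let $\cP(\cW)$ be the set of probability measures on $\cW$, which is compact in the weak topology. The following notation is used throughout:
\begin{align*}
C&:=\max_{P\in\cP_\Gamma}\min_{W\in\cW}I(P,W),\\
\cP^*&:=\Big\{P\in\cP_\Gamma:\min_{W\in\cW}I(P,W)=C\Big\},\\
\Lambda&:=\Big\{\eta\in\cP(\cW):\max_{P\in\cP_\Gamma}\int I(P,W)\,d\eta=C\Big\},\\
\sigma(P,\eta)&:=\int\sqrt{V(P,W)}\,d\eta(W).
\end{align*}
We assume $C>0$. We use the minimax theorem \cite{sion} in this form: a continuous function on a product of two compact convex sets, concave in the first variable and convex in the second, satisfies $\max\min=\min\max$. It shows that the compact set $\Lambda$ of \emph{least favorable priors} is nonempty. Every $P\in\cP^*$ maximizes $\int I(\cdot,W)\,d\eta$ for every $\eta\in\Lambda$.

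\section{Main Results}

\begin{definition}
For $R>0$, $r\in\mathbb{R}$, $P\in\cP_\Gamma$ and $v\in\cT_P$, let
\begin{align*}
E_{R,r}(P,v,W):=\begin{cases}
1&\text{if }I(P,W)<R,\\
\Psi\big(r-\nabla_vI(P,W),\,V(P,W)\big)&\text{if }I(P,W)=R,\\
0&\text{if }I(P,W)>R.
\end{cases}
\end{align*}
For a probability measure $w$ on $\cP(\cB|\cA)$, define
\begin{align}
\cK_w(R,r):=\inf_{P\in\cP_\Gamma}\ \inf_{v\in\cT_P}\int E_{R,r}(P,v,W)\,dw(W). \label{eq:Kw}
\end{align}
\end{definition}

The optimization in (\ref{eq:Kw}) is finite-dimensional for every $w$. The bound (\ref{eq:yhn}) corresponds to the choice $v=0$.

\subsection{Mixed Channels}

\begin{theorem}\label{thm:mixed}
For every $w$ and every $R>0$, the function $\cK_w(R,\cdot)$ is a profile of $P_{\mathrm e,w}$ at $R$. In particular, for every $\epsilon\in(0,1)$,
\begin{align*}
r_w(\epsilon|R)=\sup\{r:\cK_w(R,r)\le\epsilon\}.
\end{align*}
\end{theorem}

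\textit{Proof:} See Section \ref{sec:mixed}.

\textit{Proof Outline:} Achievability uses a universal code with type near $P+v/\sqrt n$. For the converse, the best types $t_n$ converge along a subsequence to some $P$, but possibly more slowly than $n^{-1/2}$. We therefore do not take a limit of $v_n=\sqrt n(t_n-P)$. Each $v_n$ is itself feasible in (\ref{eq:Kw}), and concavity of mutual information bounds the gain of $t_n$ over $P$ by the derivative along $v_n$, however large $v_n$ is.

\begin{example}\label{ex:Z}
Let $W_1$ be the binary Z-channel with $W_1(0|0)=1$ and $W_1(0|1)=1/2$, and let $W_2$ be its mirror image. There is no cost constraint. With $p=P(1)$ and $h$ the binary entropy function, $I(P,W_1)=h(p/2)-p\log2$, which peaks at $p=2/5$. The two mutual informations cross at $p=1/2$ with opposite nonzero slopes. There they equal $C=\frac34\log\frac43$, and both variances equal $V=\frac18\log^23$.

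Give the two channels positive weights $w_1\ne w_2$, and let $\epsilon<\min\{w_1,w_2\}$. Any $p\ne1/2$ puts one channel in outage at rate $C$, so (\ref{eq:yhn}) equals $\sqrt V\,\Phi^{-1}(\epsilon)$. On the other hand, for $z=r/\sqrt V<0$,
\begin{align*}
\cK_w(C,r)=\min_{u\in\mathbb{R}}\big[w_1\Phi(z+u)+w_2\Phi(z-u)\big].
\end{align*}
The unique minimizer is $u=\frac1{2z}\log\frac{w_1}{w_2}\ne0$. Thus $\cK_w(C,r)$ is continuous and strictly less than $\Phi(z)$ for $r<0$, and the SOCR strictly exceeds (\ref{eq:yhn}).
\end{example}

\subsection{Compound Channels with Maximal Error}

\begin{theorem}\label{thm:max}
For every family $\cW$ and every $\epsilon\in(0,1)$,
\begin{align*}
\lim_{n\to\infty}\frac{\log M^*_{\max}(n,\epsilon)-nC}{\sqrt n}=\max_{P\in\cP^*}\ \min_{\eta\in\Lambda}\ \sigma(P,\eta)\,\Phi^{-1}(\epsilon).
\end{align*}
\end{theorem}

\textit{Proof:} See Section \ref{sec:max}.

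\begin{remark}
Under the hypotheses of \cite{compound}, this is the linear-programming dual of the formula given there in terms of gradients. The dual form remains valid for infinite families, multiple optimal inputs, inputs on the boundary of the simplex, and zero variances.
\end{remark}

\subsection{Compound Channels with Average Error}

For a finite family, the compound channel behaves like its worst mixture. This holds at every rate, including rates above $C$, which are relevant because the strong converse can fail.

\begin{theorem}\label{thm:finite}
Let $\cW$ be finite and $R>0$. Then $r\mapsto\max_{w\in\cP(\cW)}\cK_w(R,r)$ is a profile of $P_{\mathrm e,\avg}$ at $R$. It is approached by codes that use at most $|\cW|+1$ types.
\end{theorem}

\textit{Proof:} See Section \ref{sec:avg}.

For general families we use the following condition.
\begin{itemize}
\item[(U)] There is a $P^*$ that is the only maximizer of $\int I(P,W)\,d\eta$ over $\cP_\Gamma$, for every $\eta\in\Lambda$.
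\end{itemize}
Condition (U) holds, for instance, if every $W\in\cW$ has linearly independent rows, because $I(\cdot,W)$ is then strictly concave.

\begin{definition}
Under (U), let
\begin{align}
\cK^*(r):=\inf_{Y}\ \sup_{W\in\cW}\ \mathbb{E}\big[\Psi\big(Y(W),V(P^*,W)\big)\big]. \label{eq:Kstar}
\end{align}
The infimum is over random continuous functions $Y:\cW\to\mathbb{R}$ that have finitely many realizations, each satisfying $\int Y\,d\eta\ge r$ for all $\eta\in\Lambda$.
\end{definition}

\begin{theorem}\label{thm:unique}
If $\cW$ satisfies (U), then $\cK^*$ is a profile of $P_{\mathrm e,\avg}$ at $C$.
\end{theorem}

\textit{Proof:} See Section \ref{sec:avg}.

\textit{Proof Outline:} A random message has a random type $t$, which defines the shift $Y(W)=r+\sqrt n(C-I(t,W))$. The definition of $\Lambda$ forces $\int Y\,d\eta\ge r$. Conversely, a minimax argument shows that every shift obeying these constraints is realized by a type close to $P^*$. As in \cite{mw}, the code devotes to each realization of the shift a fraction of the messages equal to its probability.

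We call $\cW$ \emph{regular} if (U) holds and $\Lambda$ consists of a single prior $\eta$, which has masses $\eta_1,\ldots,\eta_k>0$ at $k\ge2$ channels $W_1,\ldots,W_k$ with $V_s:=V(P^*,W_s)>0$. The family itself may be infinite. We then set
\begin{align*}
\sigma:=\sum_{s=1}^k\eta_s\sqrt{V_s},\qquad\omega_s:=\frac{\eta_s\sqrt{V_s}}{\sigma},
\end{align*}
and label the channels so that $\omega_1=\min_s\omega_s$.

\begin{corollary}\label{cor:regular}
For a regular family, $\cK^*(r)$ equals (\ref{eq:introK}), where $\Pi$ ranges over random vectors in $\mathbb{R}^k$ with finitely many values.
\end{corollary}

\textit{Proof:} See Section \ref{sec:avg}.

\subsection{When Mixing Types Improves the SOCR}

By Theorem \ref{thm:max}, the maximal-error SOCR for $\epsilon<1/2$ is $\sigma_*\Phi^{-1}(\epsilon)$, where
\begin{align*}
\sigma_*:=\min_{P\in\cP^*}\ \max_{\eta\in\Lambda}\ \sigma(P,\eta).
\end{align*}
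The next theorem shows that every compound DMC has dispersion $\sigma_*^2$ under average error as well.

\begin{theorem}\label{thm:disp}
For every family $\cW$,
\begin{align*}
\lim_{\epsilon\to0}\frac{r_\avg(\epsilon|C)}{\Phi^{-1}(\epsilon)}=\sigma_*.
\end{align*}
\end{theorem}

At a fixed $\epsilon$, however, the two criteria can differ. For a regular family the maximal-error SOCR is $\sigma\Phi^{-1}(\epsilon)$, and the comparison is as follows.

\begin{theorem}\label{thm:threshold}
Let $\cW$ be regular and $\epsilon\in(0,1)$.
\begin{enumerate}
\item If $\epsilon<\omega_1$, then $r_\avg(\epsilon|C)=\sigma\Phi^{-1}(\epsilon)$.
\item If $\epsilon>\omega_1$, then $r_\avg(\epsilon|C)>\sigma\Phi^{-1}(\epsilon)$.
\item $r_\avg(\epsilon|C)$ is finite if and only if $\epsilon<1/k$.
\item If $k=2$ and $\epsilon<1/2$, then
\begin{align*}
r_\avg(\epsilon|C)=\sigma\sup_{0\le p<\epsilon}\left[\omega_1\Phi^{-1}\Big(\frac{\epsilon-p}{1-p}\Big)+\omega_2\Phi^{-1}\Big(\frac{\epsilon}{1-p}\Big)\right].
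\end{align*}
\end{enumerate}
\end{theorem}

\textit{Proof:} Theorems \ref{thm:disp} and \ref{thm:threshold} are proved in Section \ref{sec:compare}.

\textit{Proof Outline:} To improve on a single type, we give a fraction $p$ of the messages a type that abandons $W_1$ and is almost error-free on the other channels. The remaining messages must then be more reliable on $W_1$, but may be less reliable elsewhere. For small $p$, the net change in rate is proportional to $p(\epsilon-\omega_1)$.

Unless all the weights $\omega_s$ are equal, the interval $(\omega_1,1/k)$ is nonempty. On it, the two error criteria have the same first-order rate and different second-order rates.

\begin{example}
Let $W_1$ be the Z-channel of Example \ref{ex:Z} and fix $p^*\in(2/5,1/2)$. Let $W_2$ be the binary erasure channel whose mutual information at $P(1)=p^*$ equals that of $W_1$. At $p^*$, the slopes of the two mutual informations satisfy $g_1<0<g_2$. Hence $\{W_1,W_2\}$ is regular, with $P^*(1)=p^*$ and $\eta_1=g_2/(g_2-g_1)$. As $p^*\uparrow1/2$, we have $g_2\to0$, while $g_1$, $V_1$ and $V_2$ have nonzero limits. Thus $\omega_1\to0$. For every $\epsilon\in(0,1/2)$, there is therefore a binary-input compound channel on which mixing types strictly improves the SOCR.
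\end{example}

\section{Supplementary Lemmas}

\begin{lemma}\label{lem:var}
For all $x\in[-\infty,\infty]$, $a>0$ and $V,V'\ge0$,
\begin{align*}
\Psi(x,V')\le\Psi(x+a,V)+\frac{|V-V'|}{a^2}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
If $\sqrt{V'}Z\le x$, then either $\sqrt VZ\le x+a$ or $|\sqrt V-\sqrt{V'}||Z|>a$. Apply Chebyshev's inequality and $(\sqrt V-\sqrt{V'})^2\le|V-V'|$.
\end{IEEEproof}

The next two lemmas reduce the coding problems to the choice of a distribution over types. They use standard methods: the information-spectrum converse with a mixture of output distributions \cite{hayashi}, and universal constant-composition codes \cite[Ch.~10]{ck}. What we need is that their error terms are uniform over all types and all channels.

\begin{lemma}\label{lem:conv}
There is a sequence $\delta_n\to0$, depending only on $|\cA|$ and $|\cB|$, with the following property. For all $R$ and $r$, every $(n,M)$ code with $M\ge\exp(nR+\sqrt n\,r)$ and codeword types $t_1,\ldots,t_M$ satisfies
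\begin{align*}
\bar e(W)\ge\frac1M\sum_{m=1}^MF_{n,R}(r-\delta_n;t_m,W)-\delta_n\qquad\text{for all }W.
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:ach}
Fix $R>0$, $r\in\mathbb{R}$ and positive probabilities $p_1,\ldots,p_J$ that sum to one. There is a sequence $\delta_n\to0$ with the following property. For any $P_1,\ldots,P_J\in\cP_\Gamma$, there is an $(n,M)$ code with at most $J$ types and $M\ge\exp(nR+\sqrt n\,r)$ such that
\begin{align*}
\bar e(W)\le\sum_{j=1}^Jp_jF_{n,R}(r+\delta_n;P_j,W)+\delta_n\qquad\text{for all }W.
\end{align*}
If $J=1$, the same bound holds for each $e(m,W)$.
\end{lemma}

\textit{Proof:} Lemmas \ref{lem:conv} and \ref{lem:ach} are proved in Appendix \ref{app:coding}.

The following lemma identifies the shifts that can be realized near an optimal input. It is a version of the marginal-value theorem for games \cite{mills}.

\begin{lemma}\label{lem:saddle}
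Let $P\in\cP^*$, let $y:\cW\to\mathbb{R}$ be continuous, and let $\rho=\min_{\eta\in\Lambda}\int y\,d\eta$. There are $P_n\in\cP_\Gamma$ with $P_n\to P$ such that, uniformly over $W\in\cW$,
\begin{align*}
\sqrt n\,\big(C-I(P_n,W)\big)\le y(W)-\rho+o(1).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $\Delta(\eta):=\max_{P'\in\cP_\Gamma}\int I(P',W)\,d\eta-C$. This function is continuous and nonnegative, and it vanishes exactly on $\Lambda$. Put $a_n=n^{-1/4}$ and $\mathcal{Q}_n=(1-a_n)P+a_n\cP_\Gamma$. Since $I(\cdot,W)$ is concave and $I(P,W)\ge C$ on $\cW$,
\begin{align*}
\max_{P'\in\mathcal{Q}_n}\int I(P',W)\,d\eta\ge C+a_n\Delta(\eta).
\end{align*}
The minimax theorem therefore gives
\begin{align}
\max_{P'\in\mathcal{Q}_n}\min_{W\in\cW}\big[\sqrt n(I(P',W)-C)+y(W)\big]
&=\min_{\eta\in\cP(\cW)}\max_{P'\in\mathcal{Q}_n}\int\big[\sqrt n(I(P',W)-C)+y(W)\big]d\eta\notag\\
&\ge\min_{\eta\in\cP(\cW)}\Big[n^{1/4}\Delta(\eta)+\int y\,d\eta\Big]. \label{eq:pen}
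\end{align}
Let $\eta^{(n)}$ attain the last minimum. That minimum is at most $\rho$ and $y$ is bounded, so $\Delta(\eta^{(n)})\to0$. Every cluster point of $(\eta^{(n)})$ thus lies in $\Lambda$, and (\ref{eq:pen}) is at least $\int y\,d\eta^{(n)}\ge\rho-o(1)$. Take $P_n$ to be a maximizer on the left-hand side.
\end{IEEEproof}

\begin{lemma}\label{lem:jensen}
Let $\omega_1,\ldots,\omega_k>0$ sum to one, with $\omega_1$ the smallest. If $\sum_s\omega_s\pi_s=z$, then
\begin{align*}
\sum_s\omega_s\Phi(\pi_s)\ge\min\{\Phi(z),\omega_1\}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $f(\pi)$ denote the left-hand side, restricted to the hyperplane $\sum_s\omega_s\pi_s=z$, and suppose $\inf f<\omega_1$. If $\|\pi\|\to\infty$ in the hyperplane, then $\max_s\pi_s\to\infty$ and $\liminf f(\pi)\ge\omega_1$. Hence the infimum is attained.

At a minimizer, the Lagrange condition says that $\phi(\pi_s)$ does not depend on $s$. Thus $\pi_s=\pm a$ for some $a\ge0$. Suppose that $a>0$ and both signs occur, and let $\Omega\in[\omega_1,1-\omega_1]$ be the total weight of the positive coordinates. Then
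\begin{align*}
f(\pi)=\Omega\,\Phi(a)+(1-\Omega)(1-\Phi(a))\ge\min\{\Omega,1-\Omega\}\ge\omega_1,
\end{align*}
a contradiction. So all coordinates equal $z$, and $\inf f=\Phi(z)$.
\end{IEEEproof}

\section{Proof for Mixed Channels}\label{sec:mixed}

Fix $r'<r$ and put $a=(r-r')/2$.

\textbf{Converse}

Integrating Lemma \ref{lem:conv} against $w$ gives
\begin{align}
P_{\mathrm e,w}\Big(n,R+\frac r{\sqrt n}\Big)\ge\int F_{n,R}(r-\delta_n;t_n,W)\,dw-\delta_n, \label{eq:mixconv}
\end{align}
where $t_n$ minimizes the integral among the $n$-types in $\cP_\Gamma$. Pass to a subsequence along which the left-hand side tends to its limit inferior and $t_n\to P\in\cP_\Gamma$. Let $v_n=\sqrt n(t_n-P)\in\cT_P$ and
\begin{align*}
\Delta_n(W):=\big[E_{R,r'}(P,v_n,W)-F_{n,R}(r-\delta_n;t_n,W)\big]^+\in[0,1].
\end{align*}
We claim that $\Delta_n(W)\to0$ for each $W$.

If $I(P,W)>R$, then $\Delta_n(W)=0$. If $I(P,W)<R$, then $\sqrt n(R-I(t_n,W))\to\infty$, and since $V$ is bounded, $F_{n,R}(r-\delta_n;t_n,W)\to1$. If $I(P,W)=R$, then once $\delta_n\le a$,
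\begin{align*}
F_{n,R}(r-\delta_n;t_n,W)&\stackrel{(a)}{\ge}\Psi\big(r'+a-\nabla_{v_n}I(P,W),\,V(t_n,W)\big)\\
&\stackrel{(b)}{\ge}E_{R,r'}(P,v_n,W)-\frac{|V(t_n,W)-V(P,W)|}{a^2}.
\end{align*}
Inequality $(a)$ is the second part of Proposition \ref{prop:basic}, and $(b)$ is Lemma \ref{lem:var}. The last term tends to zero by continuity of $V$, which proves the claim.

For each $n$, the pair $(P,v_n)$ is feasible in (\ref{eq:Kw}). Hence the right-hand side of (\ref{eq:mixconv}) is at least $\cK_w(R,r')-\int\Delta_n\,dw-\delta_n$. By dominated convergence, this tends to $\cK_w(R,r')$.

\textbf{Achievability}

Fix $P\in\cP_\Gamma$ and $v\in\cT_P$. For large $n$, we have $P_n:=P+v/\sqrt n\in\cP_\Gamma$. For every $W$ and every sequence $\delta_n\to0$,
\begin{align}
\limsup_{n\to\infty}F_{n,R}(r'+\delta_n;P_n,W)\le E_{R,r}(P,v,W). \label{eq:pointwise}
\end{align}
This is trivial if $I(P,W)<R$. Otherwise, $\sqrt n(R-I(P_n,W))$ tends to $-\infty$ if $I(P,W)>R$, and to $-\nabla_vI(P,W)$ if $I(P,W)=R$, by the third part of Proposition \ref{prop:basic}. When the limit is $-\infty$, the left-hand side of (\ref{eq:pointwise}) is zero. When it is finite, for large $n$,
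\begin{align*}
F_{n,R}(r'+\delta_n;P_n,W)\le\Psi\big(r-a-\nabla_vI(P,W),V(P_n,W)\big)\le E_{R,r}(P,v,W)+o(1)
\end{align*}
by Lemma \ref{lem:var}.

Lemma \ref{lem:ach} with $J=1$, the bound (\ref{eq:pointwise}) and the reverse Fatou lemma now give
\begin{align*}
\limsup_{n\to\infty}P_{\mathrm e,w}\Big(n,R+\frac{r'}{\sqrt n}\Big)\le\int E_{R,r}(P,v,W)\,dw.
\end{align*}
Taking the infimum over $(P,v)$ completes the proof of Theorem \ref{thm:mixed}.

\section{Proof for Maximal Error}\label{sec:max}

Let $\rho(z):=\max_{P\in\cP^*}\min_{\eta\in\Lambda}z\,\sigma(P,\eta)$. This function is Lipschitz because $V$ is bounded.

\textbf{Converse}

Fix $z>\Phi^{-1}(\epsilon)$, and suppose that $M^*_{\max}(n,\epsilon)\ge\exp(nC+\sqrt n\,r)$ for infinitely many $n$. There are at most $(n+1)^{|\cA|}$ types. So each of these codes contains a subcode of a single type $t_n$, of size at least $\exp(nC+\sqrt n(r-o(1)))$, whose error probabilities are at most $\epsilon$. Lemma \ref{lem:conv} and (\ref{eq:quantile}) give, for large $n$ and uniformly over $W\in\cW$,
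\begin{align}
r+\sqrt n\,\big(C-I(t_n,W)\big)\le z\sqrt{V(t_n,W)}+o(1). \label{eq:maxconv}
\end{align}
Pass to a subsequence with $t_n\to P$. Then (\ref{eq:maxconv}) implies $I(P,W)\ge C$ for all $W\in\cW$, so $P\in\cP^*$. Integrate (\ref{eq:maxconv}) against any $\eta\in\Lambda$. Since $\int I(t_n,W)\,d\eta\le C$, we obtain $r\le z\,\sigma(P,\eta)$ in the limit. Hence $r\le\rho(z)$, and we let $z\downarrow\Phi^{-1}(\epsilon)$.

\textbf{Achievability}

Fix $z<\Phi^{-1}(\epsilon)$ and $r<\rho(z)$, and put $a=(\rho(z)-r)/3$. Let $P\in\cP^*$ attain $\rho(z)$. Apply Lemma \ref{lem:saddle} with $y(W)=z\sqrt{V(P,W)}$ to obtain $P_n\to P$. For large $n$, uniformly over $W\in\cW$,
\begin{align*}
F_{n,C}(r+\delta_n;P_n,W)&\le\Psi\big(y(W)-2a,V(P_n,W)\big)\\
&\le\Psi\big(y(W)-a,V(P,W)\big)+o(1)\ \le\ \Phi(z)+o(1).
\end{align*}
The second inequality uses Lemma \ref{lem:var} and the uniform continuity of $V$, and the third uses (\ref{eq:quantile}). Since $\Phi(z)<\epsilon$, Lemma \ref{lem:ach} with $J=1$ shows that $M^*_{\max}(n,\epsilon)\ge\exp(nC+\sqrt n\,r)$ for all large $n$. Letting $r\uparrow\rho(z)$ and $z\uparrow\Phi^{-1}(\epsilon)$ proves Theorem \ref{thm:max}.

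\section{Proofs for Average Error}\label{sec:avg}

Throughout this section, $r'<r$ and $a=(r-r')/2$.

\textbf{Proof of Theorem \ref{thm:finite}}

Let $\mathcal{E}\subset[0,1]^{\cW}$ be the set of vectors $(E_{R,r}(P,v,W))_{W\in\cW}$ with $P\in\cP_\Gamma$ and $v\in\cT_P$. Let $H$ be its closed convex hull. By the minimax theorem,
\begin{align}
\min_{e\in H}\max_{W\in\cW}e_W=\max_{w\in\cP(\cW)}\min_{e\in H}\sum_Ww(W)e_W=\max_{w\in\cP(\cW)}\cK_w(R,r). \label{eq:dual}
\end{align}
The converse follows from Theorem \ref{thm:mixed}, because $P_{\mathrm e,\avg}\ge P_{\mathrm e,w}$ for every $w\in\cP(\cW)$.

For achievability, fix $\xi>0$. By Carath\'eodory's theorem, there are $J\le|\cW|+1$ pairs $(P_j,v_j)$ and probabilities $p_j$ such that $\max_W\sum_jp_jE_{R,r}(P_j,v_j,W)$ exceeds (\ref{eq:dual}) by at most $\xi$. Apply Lemma \ref{lem:ach}, with $r'$ in place of $r$, to the inputs $P_j+v_j/\sqrt n$. Using (\ref{eq:pointwise}) for each of the finitely many channels, we find that $\limsup_nP_{\mathrm e,\avg}(n,R+r'/\sqrt n)$ exceeds (\ref{eq:dual}) by at most $\xi$. Let $\xi\to0$.

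\textbf{Proof of Theorem \ref{thm:unique}: Converse}

Fix $\xi>0$. Choose a relatively open neighborhood $\cU$ of $P^*$ in $\cP_\Gamma$ such that $|V(t,W)-V(P^*,W)|\le\xi a^2$ for all $t\in\cU$ and all $W$. By (U) and compactness of $(\cP_\Gamma\setminus\cU)\times\Lambda$, there is a $b>0$ such that
\begin{align*}
\int I(t,W)\,d\eta\le C-2b\qquad\text{for all }t\in\cP_\Gamma\setminus\cU\text{ and }\eta\in\Lambda.
\end{align*}
For each $t\in\cP_\Gamma$, define the continuous function
\begin{align*}
y_t(W):=\begin{cases}
r'+\sqrt n\,\big(C-I(t,W)\big)&\text{if }t\in\cU,\\
r'+\sqrt n\,\big(C-2b-I(t,W)\big)&\text{if }t\notin\cU.
\end{cases}
\end{align*}
In both cases, $\int y_t\,d\eta\ge r'$ for all $\eta\in\Lambda$. We claim that for large $n$, all $t\in\cP_\Gamma$ and all $W\in\cW$,
\begin{align}
\Psi\big(y_t(W),V(P^*,W)\big)\le F_{n,C}(r-\delta_n;t,W)+\xi. \label{eq:dom}
\end{align}
For $t\in\cU$, this follows from Lemma \ref{lem:var} once $\delta_n\le a$. For $t\notin\cU$, there are two cases. If $I(t,W)\le C-b$, then $F_{n,C}(r-\delta_n;t,W)\ge1-\xi$ for large $n$. If $I(t,W)>C-b$, then $y_t(W)\le r'-b\sqrt n$, so the left-hand side is at most $\xi$ for large $n$. Both estimates are uniform because $V$ is bounded.

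Now take any code with $M\ge\exp(nC+\sqrt n\,r)$, and let $T$ be the type of a uniformly chosen codeword. The random function $Y=y_T$ is feasible for $\cK^*(r')$. Lemma \ref{lem:conv} and (\ref{eq:dom}) give
\begin{align*}
\sup_{W\in\cW}\bar e(W)\ge\cK^*(r')-\xi-\delta_n.
\end{align*}
Let $n\to\infty$ and then $\xi\to0$.

\textbf{Proof of Theorem \ref{thm:unique}: Achievability}

Let $Y$ be feasible for $\cK^*(r)$, with realizations $y_1,\ldots,y_J$ of probabilities $p_1,\ldots,p_J$. Under (U) we have $\cP^*=\{P^*\}$. Lemma \ref{lem:saddle} gives $P_{j,n}\to P^*$ with $\sqrt n(C-I(P_{j,n},W))\le y_j(W)-r+o(1)$. Therefore, for large $n$ and uniformly over $W\in\cW$,
\begin{align*}
F_{n,C}(r'+\delta_n;P_{j,n},W)\le\Psi\big(y_j(W)-a,V(P_{j,n},W)\big)\le\Psi\big(y_j(W),V(P^*,W)\big)+o(1),
\end{align*}
where the last step is Lemma \ref{lem:var}. By Lemma \ref{lem:ach},
\begin{align*}
\limsup_{n\to\infty}P_{\mathrm e,\avg}\Big(n,C+\frac{r'}{\sqrt n}\Big)\le\sup_{W\in\cW}\mathbb{E}\big[\Psi(Y(W),V(P^*,W))\big].
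\end{align*}
It remains to take the infimum over $Y$.

\textbf{Proof of Corollary \ref{cor:regular}}

If $Y$ is feasible in (\ref{eq:Kstar}), then $\Pi_s=Y(W_s)/\sqrt{V_s}$ is feasible in (\ref{eq:introK}), and its objective value is no larger.

Conversely, let $\Pi$ be feasible in (\ref{eq:introK}). Choose $B$ with $|\sqrt{V_s}\,\Pi_s|\le B$ for all $s$ almost surely, and set
\begin{align*}
Y(W):=\max_{1\le s\le k}\big\{\sqrt{V_s}\,\Pi_s-L\|W-W_s\|\big\}.
\end{align*}
This function is feasible for every $L>0$, because $Y(W_s)\ge\sqrt{V_s}\,\Pi_s$. Fix $\xi>0$. Since $V_s>0$, there are disjoint open balls of a common radius $\gamma$ around the $W_s$ such that $\sup_x|\Psi(x,V(P^*,W))-\Psi(x,V_s)|\le\xi$ on the $s$th ball.

Take $L$ so large that $B-L\gamma\le-B$ and $\Psi(B-L\gamma,V(P^*,W))\le\xi$ for all $W$. On the $s$th ball we then have $Y(W)\le\sqrt{V_s}\,\Pi_s$, and outside the balls we have $Y(W)\le B-L\gamma$. Hence the objective in (\ref{eq:Kstar}) is at most $\max_s\mathbb{E}[\Phi(\Pi_s)]+\xi$.

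\section{Proofs of the Comparison Results}\label{sec:compare}

\textbf{Proof of Theorem \ref{thm:disp}}

Theorem \ref{thm:max} gives $r_\avg(\epsilon|C)\ge\sigma_*\Phi^{-1}(\epsilon)$ for $\epsilon<1/2$. We show that for each $\xi>0$ there is an integer $N$ such that
\begin{align}
r_\avg(\epsilon|C)\le(\sigma_*-\xi)\,\Phi^{-1}(N\epsilon)\qquad\text{for all }\epsilon<\frac1{2N}. \label{eq:N}
\end{align}
The theorem follows, since $\Phi^{-1}(N\epsilon)/\Phi^{-1}(\epsilon)\to1$ as $\epsilon\to0$. To prove (\ref{eq:N}), we attach to each $P\in\cP_\Gamma$ a relatively open neighborhood $\cU_P$ and a finite set $S_P\subset\cW$.

If $P\notin\cP^*$, choose $W_P\in\cW$, $b_P>0$ and $\cU_P$ such that $I(\cdot,W_P)\le C-b_P$ on $\cU_P$. Let $S_P=\{W_P\}$.

If $P\in\cP^*$, choose $\eta\in\Lambda$ with $\sigma(P,\eta)\ge\sigma_*$, and put $d_a=\int D_a(P,W)\,d\eta$. Recall that $P$ maximizes $\int I(\cdot,W)\,d\eta$, with value $C$. The third part of Proposition \ref{prop:basic} and monotone convergence give $\int\nabla_{P'-P}I(P,W)\,d\eta\le0$, that is,
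\begin{align}
\sum_aP'(a)\,d_a\le C\qquad\text{for all }P'\in\cP_\Gamma. \label{eq:kkt}
\end{align}
The set $\cP_\Gamma$ contains a distribution of full support, so every $d_a$ is finite.

By Richter's theorem \cite{richter}, the integrals of finitely many integrable functions under a probability measure are also their integrals under some finitely supported probability measure on the same space. Let $\eta_P\in\cP(\cW)$ be such a measure for the functions $D_a(P,\cdot)$, $a\in\cA$, and $\sqrt{V(P,\cdot)}$. By (\ref{eq:kkt}) and the second part of Proposition \ref{prop:basic}, $\int I(P',W)\,d\eta_P\le C$ for all $P'\in\cP_\Gamma$. Let $S_P$ be the support of $\eta_P$, and choose $\cU_P$ so that $\sigma(\cdot,\eta_P)\ge\sigma_*-\xi$ on $\cU_P$.

Finitely many of the $\cU_P$ cover $\cP_\Gamma$. Let $S$ be the union of the corresponding sets $S_P$, and let $N=|S|$. Suppose that $\limsup_nP_{\mathrm e,\avg}(n,C+r/\sqrt n)\le\epsilon$, and fix $z<0$ with $\Phi(z)>N\epsilon$. Summing Lemma \ref{lem:conv} over $W\in S$ shows that, for large $n$, some type $t\in\cP_\Gamma$ satisfies $\sum_{W\in S}F_{n,C}(r-\delta_n;t,W)\le\Phi(z)$. By (\ref{eq:quantile}),
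\begin{align}
r-\delta_n+\sqrt n\,\big(C-I(t,W)\big)\le z\sqrt{V(t,W)}\qquad\text{for all }W\in S. \label{eq:S}
\end{align}
The type $t$ lies in a set $\cU_P$ of the finite cover. For large $n$, (\ref{eq:S}) rules out $P\notin\cP^*$. Integrating (\ref{eq:S}) against $\eta_P$ then gives
\begin{align*}
r-\delta_n\le z\,\sigma(t,\eta_P)\le z(\sigma_*-\xi).
\end{align*}
Letting $n\to\infty$ and $z\downarrow\Phi^{-1}(N\epsilon)$ proves (\ref{eq:N}).

\textbf{Proof of Theorem \ref{thm:threshold}}

For $z\in\mathbb{R}$, let
\begin{align*}
\mathcal{C}_z:=\Big\{\big(\Phi(\pi_1),\ldots,\Phi(\pi_k)\big):\sum_s\omega_s\pi_s=z\Big\},
\end{align*}
and let $H_z$ be its closed convex hull. Since $\Phi$ is increasing, the constraint in (\ref{eq:introK}) may be imposed with equality. Corollary \ref{cor:regular} therefore reads
\begin{align}
\cK^*(\sigma z)=\min_{e\in H_z}\max_se_s. \label{eq:hull}
\end{align}
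By Theorem \ref{thm:unique} and (\ref{eq:socr}), $r_\avg(\epsilon|C)=\sigma\sup\{z:\cK^*(\sigma z)\le\epsilon\}$. Each unit vector $\mathbf{1}_s$ belongs to $H_z$: send all the other coordinates of $\pi$ to $-\infty$, which sends $\pi_s$ to $+\infty$.

\textit{Part 1.} The choice $\pi=(z,\ldots,z)$ gives $\cK^*(\sigma z)\le\Phi(z)$. We also have $\max_se_s\ge\sum_s\omega_se_s$, so Lemma \ref{lem:jensen} gives $\cK^*(\sigma z)\ge\min\{\Phi(z),\omega_1\}$. For $\epsilon<\omega_1$, it follows that $\cK^*(\sigma z)\le\epsilon$ if and only if $\Phi(z)\le\epsilon$.

\textit{Part 2.} For $0\le p<\min\{\epsilon,1-\epsilon\}$, define
\begin{align*}
g(p):=\omega_1\Phi^{-1}\Big(\frac{\epsilon-p}{1-p}\Big)+(1-\omega_1)\Phi^{-1}\Big(\frac\epsilon{1-p}\Big).
\end{align*}
The vector $e'=\frac1{1-p}(\epsilon-p,\epsilon,\ldots,\epsilon)$ lies in $\mathcal{C}_{g(p)}$, and $(1-p)e'+p\mathbf{1}_1=(\epsilon,\ldots,\epsilon)$. Hence
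\begin{align}
r_\avg(\epsilon|C)\ge\sigma g(p). \label{eq:g}
\end{align}
We have $g(0)=\Phi^{-1}(\epsilon)$ and $g'(0)=(\epsilon-\omega_1)/\phi(\Phi^{-1}(\epsilon))$, which is positive when $\epsilon>\omega_1$.

\textit{Part 3.} Averaging the unit vectors gives $\cK^*(\sigma z)\le1/k$ for every $z$, so the SOCR is infinite for $\epsilon\ge1/k$. On the other hand, $\sum_s\omega_s\pi_s=z$ implies $\max_s\pi_s\ge z$. Thus $\sum_se_s\ge\Phi(z)$ on $H_z$, and
\begin{align}
\cK^*(\sigma z)\ge\Phi(z)/k. \label{eq:overk}
\end{align}
For $\epsilon<1/k$, the SOCR therefore lies between $\sigma\Phi^{-1}(\epsilon)$ and $\sigma\Phi^{-1}(k\epsilon)$.

\textit{Part 4.} The lower bound is (\ref{eq:g}). For the upper bound, suppose that $\epsilon_0:=\cK^*(\sigma z)\le\epsilon<1/2$. We must show that $z\le g(p)$ for some $p\in[0,\epsilon)$.

Let $e$ attain the minimum in (\ref{eq:hull}). By the minimax theorem, there is a probability vector $w$ with $w\cdot e=\min_{e'\in H_z}w\cdot e'=\epsilon_0$. If some $w_s$ were zero, a unit vector would make this minimum zero, contradicting (\ref{eq:overk}). So $w_1,w_2>0$, and hence $e=(\epsilon_0,\epsilon_0)$.

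The set $H_z$ is the convex hull of the compact set $\mathcal{C}_z\cup\{\mathbf{1}_1,\mathbf{1}_2\}$. Thus $e$ is a convex combination of points of this set that minimize $w\cdot e'$. The two unit vectors are not both minimizers, because $w_1+w_2=1>2\epsilon_0$.

Next, parametrize $\mathcal{C}_z$ by $\pi_1$, with $\pi_2=(z-\omega_1\pi_1)/\omega_2$. The derivative of $w_1\Phi(\pi_1)+w_2\Phi(\pi_2)$ has the sign of
\begin{align*}
\log\frac{w_1\omega_2}{w_2\omega_1}+\frac{\pi_2^2-\pi_1^2}{2},
\end{align*}
which is a polynomial in $\pi_1$ of degree at most two. It is not identically zero, since both unit vectors would then be minimizers. So it changes sign from negative to positive at most once, and $\mathcal{C}_z$ contains at most one minimizer.

It follows that $e=(1-p)e'+p\mathbf{1}_s$ for some $e'\in\mathcal{C}_z$, $s\in\{1,2\}$ and $0\le p<\epsilon_0$. Consequently,
\begin{align*}
z=\omega_s\Phi^{-1}\Big(\frac{\epsilon_0-p}{1-p}\Big)+(1-\omega_s)\Phi^{-1}\Big(\frac{\epsilon_0}{1-p}\Big)\le g(p),
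\end{align*}
where the inequality uses $\omega_1\le\omega_s$ and $\epsilon_0\le\epsilon$.

\appendices

\section{Proof of Proposition \ref{prop:basic}}\label{app:basic}

Write $p_{ab}=P(a)W(b|a)$ and $\imath(a,b)=\log\frac{W(b|a)}{PW(b)}$. Both $W(b|a)$ and $PW(b)$ lie in $[p_{ab},1]$, so
\begin{align}
|\imath(a,b)|\le\log(1/p_{ab})\qquad\text{whenever }p_{ab}>0. \label{eq:ibound}
\end{align}
With terms having $p_{ab}=0$ set to zero, we have $I=\sum_{a,b}p_{ab}\,\imath(a,b)$ and
\begin{align*}
V=\sum_{a,b}p_{ab}\,\imath(a,b)^2-\sum_a\Big(\sum_b\sqrt{P(a)}\,W(b|a)\,\imath(a,b)\Big)^2.
\end{align*}
Each summand indexed by $(a,b)$ is continuous where $p_{ab}>0$. By (\ref{eq:ibound}) and $\sqrt{P(a)}\,W(b|a)\le\sqrt{p_{ab}}$, it tends to zero as $p_{ab}\to0$. This proves the first part.

The second part is trivial when $\sum_aP'(a)D_a(P,W)$ is infinite. Otherwise, this sum equals $I(P',W)+D(P'W\|PW)$.

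For the third part, monotonicity follows from concavity. Write
\begin{align*}
I(P,W)=H(PW)-\sum_aP(a)H(W(\cdot|a)).
\end{align*}
The function $-u\log u$ has derivative $-1-\log u$ at $u>0$ and right derivative $+\infty$ at $u=0$. If some $b$ has $PW(b)=0$ and $\sum_av(a)W(b|a)>0$, then both the limit and $\nabla_vI(P,W)$ are $+\infty$. Otherwise, termwise differentiation and $\sum_av(a)=0$ give $\sum_av(a)D_a(P,W)$.

\section{Proofs of Lemmas \ref{lem:conv} and \ref{lem:ach}}\label{app:coding}

For a word $x^n$ of type $t$, let
\begin{align*}
\imath(x^n;y^n):=\sum_{i=1}^n\log\frac{W(y_i|x_i)}{tW(y_i)}.
\end{align*}

\textbf{A Uniform Normal Approximation}

Let $Y^n$ be the output of $W$ with input $x^n$, and set $\zeta=(\imath(x^n;Y^n)-nI(t,W))/\sqrt n$. This is a normalized sum of independent random variables, with mean zero and variance $V=V(t,W)$. We claim that there is a constant $\kappa$, depending only on the alphabet sizes, such that $\gamma_n=\kappa n^{-1/12}$ satisfies
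\begin{align}
\Psi(u-\gamma_n,V)-\gamma_n\le\mathbb{P}(\zeta\le u)\le\Psi(u+\gamma_n,V)+\gamma_n\qquad\text{for all }u. \label{eq:normal}
\end{align}
By (\ref{eq:ibound}), the average third absolute central moment of the summands of $\imath(x^n;Y^n)$ is at most
\begin{align*}
T_0:=8|\cA||\cB|\max_{0<p\le1}p|\log p|^3.
\end{align*}
The Berry--Esseen theorem \cite[Ch.~XVI]{feller} bounds $\sup_u|\mathbb{P}(\zeta\le u)-\Psi(u,V)|$ by $6T_0/(V^{3/2}\sqrt n)$. If $V\ge n^{-1/4}$, this is at most $6T_0n^{-1/8}$. If $V<n^{-1/4}$, take $Z$ independent of $\zeta$. Chebyshev's inequality gives
\begin{align*}
\mathbb{P}(|\zeta-\sqrt VZ|>\gamma_n)\le2n^{-1/4}/\gamma_n^2\le\gamma_n
\end{align*}
as long as $\kappa\ge2$. So (\ref{eq:normal}) holds with $\kappa=\max\{2,6T_0\}$.

\textbf{Proof of Lemma \ref{lem:conv}}

Let $q$ be the uniform mixture of the product distributions $(tW)^n$ over all $n$-types $t$. Let $\mathcal{D}_m$ be the decoding set of the codeword $x^n(m)$, and let $\mathbb{P}_m$ denote probability when this codeword is sent over $W$. Then
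\begin{align*}
1-e(m,W)\le\mathbb{P}_m\Big(W^n(Y^n|x^n(m))>\frac Mn\,q(Y^n)\Big)+\frac Mn\,q(\mathcal{D}_m).
\end{align*}
The sets $\mathcal{D}_m$ are disjoint, and $q\ge(n+1)^{-|\cA|}(t_mW)^n$. Averaging over $m$ therefore gives
\begin{align*}
\bar e(W)\ge\frac1M\sum_{m=1}^M\mathbb{P}_m\Big(\imath(x^n(m);Y^n)\le\log M-(|\cA|+1)\log(n+1)\Big)-\frac1n.
\end{align*}
The lemma follows from (\ref{eq:normal}) and $\log M\ge nR+\sqrt n\,r$.

\textbf{Proof of Lemma \ref{lem:ach}}

Let $M_j=\lceil p_j\exp(nR+\sqrt n\,r)\rceil$ and $M=\sum_jM_j$. Since $R>0$, we have $M_j/M\to p_j$ and $\log M=nR+\sqrt n\,r+o(1)$.

Round $P_j$ down to a multiple of $1/n$ at every letter except a cheapest one, which receives the remaining mass. This gives an $n$-type $t_j\in\cP_\Gamma$ with $\|t_j-P_j\|_1\le2|\cA|/n$. The continuity bound for entropy \cite[Lemma 2.7]{ck} gives $|I(t_j,W)-I(P_j,W)|=O(n^{-1}\log n)$, and Proposition \ref{prop:basic} gives $|V(t_j,W)-V(P_j,W)|=o(1)$. Both estimates are uniform in $P_j$ and $W$.

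Let $d=|\cA||\cB|$ and $\theta=\log M+(3d+1)\log(n+1)$, and let $\hat I(x^n;y^n)$ denote the empirical mutual information. If $X^n$ is uniform on a type class and $y^n$ is fixed, then
\begin{align}
\mathbb{P}\big(n\hat I(X^n;y^n)\ge\theta\big)\le(n+1)^{2d}e^{-\theta}. \label{eq:mmi}
\end{align}
Indeed, the class of type $t$ has at least $(n+1)^{-|\cA|}e^{nH(t)}$ elements. There are at most $(n+1)^d$ joint types, and each one with $n\hat I\ge\theta$ accounts for at most $e^{nH(t)-\theta}$ of these elements \cite[Ch.~2]{ck}.

For each $j$, draw a group of $2M$ words uniformly from the type class of $t_j$, with all $2JM$ draws independent. For a drawn word $x^n$ and a conditional type $U$, consider the sequences $y^n$ that have conditional type $U$ given $x^n$. Let $\beta(x^n,U)$ be the fraction of them for which some other draw $\tilde x^n$ has $n\hat I(\tilde x^n;y^n)\ge\theta$. Put $\beta(x^n)=\sum_U\beta(x^n,U)$. By (\ref{eq:mmi}) and the union bound,
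\begin{align*}
\mathbb{E}[\beta(X^n)]\le(n+1)^d\cdot2JM\cdot(n+1)^{2d}e^{-\theta}=\frac{2J}{n+1}.
\end{align*}
Hence there is a realization in which the $J$ group averages of $\beta$ sum to at most $2J^2/(n+1)$. By Markov's inequality, each group then contains at least $M$ words with $\beta\le4J^2/(n+1)$. Keep $M_j$ such words from group $j$. The decoder outputs a message whose codeword satisfies $n\hat I(x^n(m);Y^n)\ge\theta$ if there is exactly one, and an arbitrary message otherwise. Nothing in this construction depends on $W$.

Under every DMC, the output is uniform given the input and the conditional type. So the probability that a wrong codeword passes the test is at most $\beta(x^n(m))$. Moreover, if $x^n$ has type $t$, the conditional type of $y^n$ is $U$, and $W^n(y^n|x^n)>0$, then the data processing inequality gives
\begin{align*}
n\hat I(x^n;y^n)-\imath(x^n;y^n)=n\big[D(U\|W|t)-D(tU\|tW)\big]\ge0.
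\end{align*}
For each message $m$ in group $j$ and every $W$, it follows that
\begin{align*}
e(m,W)\le\mathbb{P}_m\big(\imath(x^n(m);Y^n)<\theta\big)+\frac{4J^2}{n+1}\le F_{n,R}\big(r+o(1);t_j,W\big)+o(1),
\end{align*}
where the second inequality uses (\ref{eq:normal}). By Lemma \ref{lem:var} and the rounding estimates, we may replace $t_j$ by $P_j$ at the cost of further $o(1)$ terms. None of these terms depends on $m$, $W$ or $P_1,\ldots,P_J$. This proves the claim for $J=1$, and averaging over the messages proves the general case.

\end{document}
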